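\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\s}{\mathfrak s}
\newcommand{\dd}{\mathfrak d}

\begin{document}

\title[Band gaps at weak contrast]{Band gaps at weak contrast:\\ the case of electromagnetic and elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a three-dimensional medium whose coefficients differ from isotropic constants by a relative amount $\delta$, every gap in the essential spectrum of the Maxwell or the Lam\'e operator has relative width at most $\delta^{5/3-o(1)}$. The coefficients are only measurable. They may be anisotropic and need not be periodic. The result is a case of a theorem on first order systems in dimension $d\ge2$, where the exponent is $\min\{2,(d+2)/3\}$. The proof restricts the medium to a large cube, decouples momentum space into small cells, and estimates the scattering between the cells by spectral averaging in two parameters.
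\end{abstract}

\maketitle

\section{Introduction}

A complete band gap of a medium is an interval of frequencies at which no wave propagates, in any direction or polarization. In other words, it is a gap in the essential spectrum. Since the papers of Yablonovitch \cite{Ya} and John \cite{Jo}, a basic question has been how wide such a gap can be when the available materials differ only slightly.

If the coefficients vary by a relative amount $\delta$, then plane waves show that the relative width of a gap is $O(\delta)$. In dimension one this order is attained by a Bragg grating. Our goal is to show that in higher dimensions no arrangement of the materials attains it, and to give a bound that does not depend on the arrangement.

\begin{Def}
Let $\D=-i\sum_{j=1}^dA_j\partial_j$, where the $A_j$ are Hermitian matrices, not all zero. We call $\D$ isotropic if the eigenvalues of $A(p)=\sum A_jp_j$, counted with multiplicity, are the same for all unit vectors $p\in\R^d$.

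A medium is a measurable, bounded, uniformly positive Hermitian matrix function $m$ on $\R^d$. It has contrast at most $\delta$ if $|m-I|\le\delta$ on a sequence of cubes whose sides tend to infinity.
\end{Def}

The frequencies of the medium form the spectrum of $\M=m^{-1}\D$, which is self-adjoint for the inner product $\int\langle mf,f'\rangle$. Only the background $\D$ is required to be isotropic. Put
\[
\kappa_2=\tfrac43,\qquad \kappa_3=\tfrac53,\qquad \kappa_d=2\quad(d\ge4).
\]
Our main result is the following.

\begin{thm}\label{main}
Let $\D$ be isotropic, $d\ge2$ and $\gamma>0$. There is $\delta_0=\delta_0(\D,\gamma)>0$ such that for every $0<\delta\le\delta_0$, every medium of contrast at most $\delta$, and every $\omega>0$,
\[
\operatorname{dist}\bigl(\omega,\sigma_{\rm ess}(\M)\bigr)\le\delta^{\kappa_d-\gamma}\,\omega .
\]
\end{thm}

The equations of electromagnetism, elasticity and acoustics are all of this form (Section \ref{S7}). In particular, we obtain the following.

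\begin{corl}\label{cor}
Consider in $\R^3$ either Maxwell's equations or the equations of linear elasticity. Suppose that the coefficients are measurable and differ from those of a fixed homogeneous isotropic material by a relative amount at most $\delta$. If $\delta$ is small, depending only on $\gamma$ and that material, then every gap $(\omega_-,\omega_+)\subset(0,\infty)$ in the essential spectrum satisfies
\[
\frac{\omega_+-\omega_-}{\omega_++\omega_-}\le\delta^{5/3-\gamma}.
\]
\end{corl}

The loss in dimensions two and three comes from scattering between nearly parallel or nearly opposite directions, other than forward scattering. It disappears in media that do not reflect at normal incidence.

\begin{thm}\label{matched}
If $m(x)$ is a scalar multiple of the identity for every $x$, then Theorem \ref{main} holds with $2$ in place of $\kappa_d$, for all $d\ge2$.
\end{thm}

Rigorous constructions of photonic gaps have used high contrast; see Figotin and Kuchment \cite{FK} and Filonov \cite{Fi}. Numerical optimization has produced three-dimensional gaps at an index ratio of about $1.9$ \cite{Men}, and recently about $1.55$ \cite{It}. Upper bounds for periodic structures appear in \cite{RT} and \cite{It}. The work closest to ours is that of Maiwald et al.\ \cite{Ma}. They superpose many weak gratings and estimate, heuristically, a gap of order $\delta^{4/3}$ in the plane and $\delta^2$ in space. Theorem \ref{main} shows that no structure improves their planar exponent. In space our exponent is smaller than theirs. We prove upper bounds only, and we do not determine whether $5/3$ is optimal for Maxwell's equations.

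Our results are also related to the Bethe--Sommerfeld property of Schr\"odinger operators. For a fixed lattice and a smooth potential there are no gaps at high energy; see Skriganov \cite{Sk} and Parnovski \cite{Pa}, and see \cite{KPS} for generic quasi-periodic potentials. These theorems are not uniform in the lattice or the frequencies. Moreover, Damanik, Fillman and Gorodetski \cite{DFG} found limit-periodic potentials with Cantor spectrum in every dimension. For arbitrary media it is therefore natural to bound the gaps, and not to try to exclude them.

The proof uses Birman--Schwinger operators and spectral averaging, as in \cite{CH}. The two-parameter form of the averaging is related to the definiteness condition of Atkinson \cite{At}, and we prove it by an induction on scales in the manner of \cite{BCT}. The decomposition of momentum space near the energy sphere has a precedent, for random potentials, in the work of Schlag, Shubin and Wolff \cite{SSW}. No result of these papers is needed below.

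Throughout, we fix $0<\gamma<1/10$ and take $\delta$ small. Positive constants $C,c$ depend only on $\D$ and $\gamma$. We write $X\lesssim Y$ for $X\le C(\log1/\delta)^CY$. A dyadic number is a power of $2$, and dyadic cubes are half-open. The $r$-neighborhood of a set $E\subset\R^d$ is denoted by $E^r$, and its volume by $|E^r|$.

The paper is organized as follows. Section \ref{S2} reduces the problem to counting the eigenvalues of a family of matrices, and Section \ref{S3} contains the averaging estimates. The main work is in Section \ref{S4}, on scattering between transversal directions, and in Section \ref{S5}, on forward scattering. The theorems are proved in Section \ref{S6}, and Section \ref{S7} gives the applications. A perturbation lemma is proved in the Appendix.

\section{Localization of the essential spectrum}\label{S2}

Let $c_a$ be the distinct positive eigenvalues of $A(p)$ for $|p|=1$. They exist because $A(-p)=-A(p)$. Let $\pi_a(p)$ be the eigenprojections, which are smooth and homogeneous of degree zero. After a dilation of $\R^d$ we may assume that $\omega=1$ and that the numbers $k_a=1/c_a$ are fixed and at least $4$.

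Take one of the cubes on which $|m-I|\le\delta$, with side $L\ge2\pi\sqrt d/\delta$, and regard it as a torus. Let
\[
\mathcal I=\{u=(p,a):\ p\in(2\pi/L)\mathbb Z^d,\ k_a/2\le|p|\le2k_a\}.
\]
For a small constant $b\le1/(50d)$ put $B=[-b,b]^d$ and $B^*=[-2b,2b]^d$. For $\xi\in B^*$ let $\D(\xi)=\D-A(\xi)$.

For each $u=(p,a)$ choose an orthonormal basis of the range of $\pi_a(p)$. Project it by $\pi_a(p-\xi)$, orthonormalize, and multiply by $(k_a(|p-\xi|+k_a))^{1/2}$. For $b$ small the resulting frame $T_u(\xi)$ is smooth in $\xi$, with bounds independent of $u$. Let $T(\xi)$ send a vector $(z_u)$ to the function $L^{-d/2}\sum_ue^{ip\cdot x}T_u(\xi)z_u$. We study the Hermitian matrix
\[
H(\xi)=T(\xi)^*(\D(\xi)-m)T(\xi)=\operatorname{diag}\bigl(|p-\xi|^2-k_a^2\bigr)+V(\xi).
\]
Its entries are blocks indexed by $\mathcal I$, and $V_{uu'}=T_u^*\,\hat n(p-p')\,T_{u'}$, where $\hat n$ denotes the Fourier coefficients of $I-m$. Put $n_{uu'}=|\hat n(p-p')|$. Then
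\begin{equation}\label{V}
\|V\|+\|\nabla V\|\le C\delta,\qquad|\partial^\nu V_{uu'}|\le Cn_{uu'},\qquad\sum_{u'}n_{uu'}^2\le C\delta^2 .
\end{equation}
Here and below derivatives are taken in $\xi$, and $|\nu|\le d+1$.

We use the trace $\tau=L^{-d}\operatorname{Tr}$, with its trace norm $\|\cdot\|_1$ and Hilbert--Schmidt norm $\|\cdot\|_2$. If $\Pi_E$ is the projection onto the indices with $p\in E$, then $\tau(\Pi_E)\le C|E^\delta|$.

\begin{prop}\label{loc}
There is a constant $C_1$ with the following property. If $\delta^2\le\eta\le1$ and $\operatorname{dist}(1,\sigma_{\rm ess}(\M))>C_1\eta$, then
\[
\sup_{\xi\in B}\tau\bigl(1_{\{|H(\xi)|<3\eta\}}\bigr)\to0\qquad\text{as }L\to\infty .
\]
\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection onto the range of $T(\xi)$. It commutes with $\D(\xi)$, and $|\D(\xi)-1|\ge c$ on its kernel. Let $X$ be the image under $T(\xi)$ of the spectral subspace $|H(\xi)|<3\eta$. For $f\in X$ put
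\[
\tilde f=f-\bigl(P^\perp(\D(\xi)-m)P^\perp\bigr)^{-1}P^\perp(I-m)f .
\]
Then $\|\tilde f-f\|\le C\delta\|f\|$ and $\|(\D(\xi)-m)\tilde f\|\le C(\eta+\delta^2)\|f\|$.

Let $\phi$ be a cut-off function supported inside the cube, equal to $1$ outside the boundary layer $\Omega$ of width $1/\eta$, with $|\nabla\phi|\le C\eta$. The function $w=\phi e^{-i\xi\cdot x}\tilde f$ on $\R^d$ satisfies $\|(\D-m)w\|\le C\eta\|f\|$.

The spectral subspace $\mathcal E$ of $\M$ for $[1-C_1\eta,1+C_1\eta]$ has finite dimension. If $w\perp\mathcal E$, then $\|(\D-m)w\|\ge\frac12C_1\eta\|w\|$. For $C_1$ large this gives $\|w\|\le\|f\|/4$, and hence $\|1_\Omega f\|\ge\|f\|/2$. The last inequality thus holds on a subspace of $X$ of codimension at most $\dim\mathcal E$. Therefore
\[
\dim X\le\dim\mathcal E+4\operatorname{Tr}(P1_\Omega P)\le\dim\mathcal E+CL^{d-1}/\eta ,
\]
and we divide by $L^d$.
\end{proof}

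\section{Spectral averaging}\label{S3}

Let $h$ be the dyadic number in $[\delta^\gamma,2\delta^\gamma)$. A \emph{coarse cell} is the set of indices with a given $a$ and with $p$ in a given dyadic cube of side $h$. A \emph{cell} is a subset of a coarse cell. We denote by $H_Q$ the compression of $H$ to a cell $Q$, and by $S$ the direct sum of the $H_Q$ over the coarse cells. If $(q,a)\in Q$ and $t=|q-\xi|^2-k_a^2$, then \eqref{V} gives
\begin{equation}\label{cell}
\|H_Q-t\|+\|\nabla(H_Q-t)\|\le C(\operatorname{diam}Q+\delta).
\end{equation}
For a Hermitian matrix $X$ we write
\[
\Gamma_\eta(X)=\eta(X^2+\eta^2)^{-1},\qquad\rho_\eta(X)=\eta(\eta+iX)^{-1},
\]
and we put $G_\eta=(S^2+\eta^2)^{-1/4}$.

\begin{lem}\label{avg}
Let $I\subset\R^l$ be a cube of side $s\le C$, where $l=1$ or $2$. Let $X_1,\dots,X_l$ be Hermitian matrix functions on $I$ such that each $X_j(t)-t_j$ has Lipschitz constant at most $Ch$. Then for $\eta\ge\delta^2$,
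\[
\int_I\bigotimes_j\Gamma_\eta(X_j(t))\,dt\le C\int_I\bigotimes_j\Gamma_{\eta+s}(X_j(t))\,dt .
\]
\end{lem}

\begin{proof}
If $\|X-X'\|\le C\eta$, then $X^2+\eta^2\ge c(X'^2+\eta^2)$. Inverting, we get $\Gamma_\eta(X)\le C\Gamma_\eta(X')$.

Let $I'\subset I$ be a cube of side $s'$ and center $t^0$, and put $\eta'=\eta+hs'$. On $I'$ we have
\[
\Gamma_{\eta'}(X_j(t))\le C\,\Gamma_{\eta'}\bigl(X_j(t^0)+t_j-t^0_j\bigr).
\]
For real $y$, the mean of $\Gamma_{\eta'}(y+x)$ over $|x|\le s'/2$ is at most $C\Gamma_{\eta+s'}(y)$. Also $\Gamma_{\eta+s'}(X_j(t^0))\le C\Gamma_{\eta+s'}(X_j(t))$ on $I'$. Tensor products of positive matrices preserve these inequalities. Summing over a partition of $I$ into such cubes, we obtain
\[
\int_I\bigotimes_j\Gamma_{\eta+hs'}(X_j)\le C\int_I\bigotimes_j\Gamma_{\eta+s'}(X_j).
\]
Apply this with $s'=s,hs,h^2s,\dots$. After at most $C/\gamma$ steps we have $hs'\le\eta$, and then $\Gamma_\eta\le C\Gamma_{\eta+hs'}$.
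\end{proof}

\begin{lem}\label{weg}
For each coarse cell there is a coordinate direction $j$ such that
\[
\int\Gamma_\eta(H_Q)\,d\xi_j\le C
\]
for every cell $Q$ contained in it, every $\eta\ge\delta^2$, and every segment in $B^*$ in that direction.
\end{lem}

\begin{proof}
Choose $j$ so that $|p_j|\ge1/\sqrt d$ on the coarse cell. Along the segment, the variable $t$ of \eqref{cell} is a bi-Lipschitz function of $\xi_j$. Lemma \ref{avg} with $l=1$ bounds the integral by $Cs/(\eta+s)$.
\end{proof}

From now on $\eta$ and $\sigma$ denote dyadic numbers in $[\delta^2,1]$. For a smooth matrix function $Y$ on $B$ put
\[
[Y]_\sigma^2=\int_B\bigl(\|Y\|_2^2+\sigma^2\|\nabla Y\|_2^2\bigr)\,d\xi .
\]
We will freeze the variable $\xi$ by means of the Sobolev inequality
\begin{equation}\label{sob}
\sup_J|Y|^2\le C\sum_{|\nu|\le l}\frac{s^{2|\nu|}}{|J|}\int_J|\partial^\nu Y|^2 ,
\end{equation}
which holds on a cube $J\subset\R^l$ of side $s$ for every Hilbertian seminorm $|\cdot|$.

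\begin{lem}\label{trace}
For all $\eta$ and $\sigma$,
\[
\int_B\bigl(\|G_\eta Y\|_2^2+\|YG_\eta\|_2^2\bigr)\lesssim\sigma^{-1}[Y]_\sigma^2 .
\]
\end{lem}

\begin{proof}
Since $\|S\|\le C$, we have $G_\eta^2\le C\sum_{\eta'}\Gamma_{\eta'}(S)$, where $\eta'$ runs over the dyadic numbers in $[\eta,1]$. Group the coarse cells according to the direction $j$ of Lemma \ref{weg}, and let $\Pi_j$ be the projection onto a group.

Cut $B$ into segments $J$ of length $2b\sigma$ in direction $j$. For $\xi\in J$, apply \eqref{sob} with $l=1$ to the seminorm $\|G_\eta(\xi)\Pi_j\,\cdot\,\|_2$. Then integrate in $\xi\in J$, using $\int_JG_\eta^2\Pi_j\lesssim1$. The result is
\[
\int_J\|G_\eta\Pi_jY\|_2^2\lesssim\sigma^{-1}\int_J\bigl(\|Y\|_2^2+\sigma^2\|\nabla Y\|_2^2\bigr).
\]
Sum over the segments and over $j$. For $YG_\eta$, take adjoints.
\end{proof}

We measure perturbations of $S$ by the quantity
\[
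\N(K)=\inf\{\|K_1\|_1+\|K_2\|_2^2:\ K=K_1+K_2\}.
\]
For a sum of $r$ terms, $\N(\sum K_i)\le r\sum\N(K_i)$. In all our sums $r\lesssim1$. The Appendix shows that, for Hermitian $D$,
\begin{equation}\label{pert}
\|\rho_\eta(S+D)-\rho_\eta(S)\|_2^2\le C\,\N(G_\eta DG_\eta).
\end{equation}

\section{The transversal case}\label{S4}

For $u=(p,a)$ let $v_u(\xi)=(p-\xi)/k_a$. On $B^*$ we have $0.49\le|v_u|\le2.01$. Two indices are transversal when $v_u$ is not close to $\pm v_{u'}$.

In this section $\theta$ and $\beta$ are dyadic numbers with $\delta/h\le\theta\le\beta\le1$. We partition $B$ into cubes $J$ of side $2b\beta$.

\begin{lem}\label{pair}
Let $Q,Q'$ be cells of diameter at most $\sqrt d\,h\theta$. Suppose that some $u=(q,a)\in Q$ and $u'=(q',a')\in Q'$ satisfy
\begin{equation}\label{sep}
|q-q'|\le C\theta/\beta,\qquad\min_\pm|v_u\pm v_{u'}|\ge c\theta\quad\text{on }J .
\end{equation}
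Then for every constant matrix $X$ with rows in $Q$ and columns in $Q'$,
\[
\int_J\tau\bigl(X^*\,\Gamma_\sigma(H_Q)\,X\,\Gamma_\sigma(H_{Q'})\bigr)\,d\xi\le C\beta^{d-2}\theta^{-1}\|X\|_2^2 .
\]
\end{lem}

\begin{proof}
Denote the integrand by $\Phi_\sigma$. Let $J^*\subset B^*$ be the cube concentric with $J$ and of twice its side. By Lemma \ref{weg},
\begin{equation}\label{slab}
\int_{J^*}\Gamma_{\sigma'}(H_Q)\le C\beta^{d-1}\qquad(\sigma'\ge\delta^2),
\end{equation}
and the same holds for $Q'$. Put $t_1=|q-\xi|^2-k_a^2$ and $t_2=|q'-\xi|^2-k_{a'}^2$. Let $J_1$ be the part of $J$ where $|v_u\wedge v_{u'}|\ge c_1\theta$, with $c_1$ small.

On $J\setminus J_1$, condition \eqref{sep} forces $\bigl||v_u|-|v_{u'}|\bigr|\ge c\theta$. So $|t_1|\ge c\theta$ or $|t_2|\ge c\theta$. By \eqref{cell}, the corresponding factor $\Gamma_\sigma$ is at most $C/\theta$. Using \eqref{slab} for the other factor, we bound this part of the integral by $C\beta^{d-1}\theta^{-1}\|X\|_2^2$.

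Suppose now that $J_1$ is not empty. Then $\alpha=|q-q'|>0$. Write $\xi=q+ze+r\zeta$, where $e=(q'-q)/\alpha$, $r>0$, and $\zeta$ is a unit vector orthogonal to $e$. We have
\[
t_1=z^2+r^2-k_a^2,\qquad t_1-t_2=2\alpha z+\text{const},\qquad d\xi=\frac{r^{d-3}}{4\alpha}\,dt_1\,dt_2\,d\zeta .
\]
Since $|v_u\wedge v_{u'}|=\alpha r/(k_ak_{a'})$, on $J_1$ we have $\alpha r\ge c\theta$. Hence $\alpha\ge c\theta$ and $r\ge c\beta$ there.

Partition the $t$-plane into squares of side $s=c_2\theta\beta$. Fix $\zeta$, and let $I$ be a square containing the image of a point $(z_0,r_0)$ of $J_1$. For $t\in I$,
\[
|z-z_0|\le Cs/\alpha\le Cc_2\beta,\qquad|r^2-r_0^2|\le Cs/\alpha\le Cc_2\beta r_0 .
\]
If $c_2$ is small, it follows that $\xi(t)$ is defined on all of $I$ and lies in $J^*$, and that $r$ is comparable to $r_0$. Moreover, $\xi(t)$ has Lipschitz constant at most $C/\theta$.

By \eqref{cell}, the functions $H_Q-t_1$ and $H_{Q'}-t_2$ of $t\in I$ have Lipschitz constant at most $Ch$. We apply Lemma \ref{avg} to $H_Q$ and the transpose of $H_{Q'}$, and get $\int_I\Phi_\sigma\,dt\le C\int_I\Phi_{\sigma+s}\,dt$. The density $r^{d-3}/4\alpha$ is constant on $I$ up to a bounded factor. Summing over $I$ and integrating in $\zeta$, we obtain
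\[
\int_{J_1}\Phi_\sigma\le C\int_{J^*}\Phi_{\sigma+s}\le Cs^{-1}\beta^{d-1}\|X\|_2^2 .
\]
The last step uses $\Gamma_{\sigma+s}(H_{Q'})\le1/s$ and \eqref{slab}.
\end{proof}

Lemma \ref{pair} concerns cells that are smaller than the coarse ones. We now transfer it to $S$.

\begin{Def}
A set $F$ is admissible, of side $\ell$, if it is a nonempty union of dyadic cubes of side $\ell\in[\delta,h]$, each containing a momentum of $\mathcal I$. It determines a partition of $\mathcal I$ into cells: the cubes of $F$, for each $a$, and what remains of each coarse cell. Let $S_F$ be the direct sum of the $H_Q$ over this partition, and put
\[
\s(F)=\sup_{r\ge\ell}\frac{|F^r|}{r},\qquad
\A(F)=\delta^2\s(F)+\max_\sigma\int_B\|\rho_\sigma(S_F)-\rho_\sigma(S)\|_2^2 .
\]
\end{Def}

Let $Z_\sigma=\rho_\sigma(S_F)-\rho_\sigma(S)$. Each nonzero entry of $S_F-S$ has its row or its column in $F$. So \eqref{V} gives $\|\nabla(S_F-S)\|_2^2\le C\delta^2\s(F)$. From the formula
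\begin{equation}\label{der}
\partial\rho_\sigma(X)=-i\sigma^{-1}\rho_\sigma(X)\,(\partial X)\,\rho_\sigma(X)
\end{equation}
we get $\sigma\|\nabla Z_\sigma\|_2\le C\|Z_\sigma\|_2+\|\nabla(S_F-S)\|_2$. Therefore
\begin{equation}\label{Z}
[Z_\sigma]_\sigma^2\le C\A(F).
\end{equation}

\begin{prop}\label{transfer}
Let $F$ be admissible of side $h\theta$, and let $W$ be a smooth matrix function on $B$. Suppose that on each cube $J$,
\[
|\partial^\nu W_{uu'}|\le\beta^{-|\nu|}w^J_{uu'}\qquad(|\nu|\le d+1).
\]
Suppose also that whenever $w^J_{uu'}\ne0$, the momenta of $u$ and $u'$ lie in $F$ and \eqref{sep} holds. Put
\[
M=\beta^{d-2}\theta^{-1}L^{-d}\sum_J\sum_{u,u'}(w^J_{uu'})^2 .
\]
Then for $\eta\le\beta$,
\[
\int_B\N(G_\eta WG_\eta)\lesssim M+\sqrt{M\A(F)} .
\]
\end{prop}

\begin{proof}
Write $\rho_\sigma=\rho_\sigma(S_F)$ and $Y_\sigma=\rho_\sigma W\rho_\sigma$. Since $\rho_\sigma^*\rho_\sigma=\sigma\Gamma_\sigma(S_F)$, the quantity $\sigma^{-2}\|Y_\sigma\|_2^2$ is the sum, over pairs of cells, of the integrand of Lemma \ref{pair}, with $X$ the corresponding block of $W(\xi)$.

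We freeze $W$ on each $J$ by \eqref{sob} with $l=d$, and then apply Lemma \ref{pair}. This gives $\int_B\|Y_\sigma\|_2^2\le C\sigma^2M$. The same bound holds with $\beta\nabla W$ in place of $W$. With \eqref{der} we obtain
\begin{equation}\label{Y}
[Y_\sigma]_\sigma^2\le C\sigma^2M\quad(\sigma\le\beta),\qquad[W]_\beta^2\le C\beta^2M .
\end{equation}
The second inequality follows directly from the bounds on the entries.

Now write
\[
W=Y_\eta+\sum_{\eta\le\sigma<\beta}(Y_{2\sigma}-Y_\sigma)+(W-Y_\beta).
\]
The identities $\rho_{2\sigma}-\rho_\sigma=\frac12(1-\rho_\sigma)\rho_{2\sigma}$ and $\rho_\sigma=\frac12(1+\rho_\sigma)\rho_{2\sigma}$ give
\begin{align*}
Y_{2\sigma}-Y_\sigma&=\tfrac12(1-\rho_\sigma)Y_{2\sigma}+\tfrac14(1+\rho_\sigma)Y_{2\sigma}(1-\rho_\sigma),\\
W-Y_\beta&=(1-\rho_\beta)W+\rho_\beta W(1-\rho_\beta).
\end{align*}
So $W-Y_\eta$ is a sum of terms $(1-\rho_\sigma)Y$ and $Y(1-\rho_\sigma)$, in each of which $[Y]_\sigma^2\le C\sigma^2M$. The two types are treated in the same way. For the first,
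\[
G_\eta(1-\rho_\sigma)YG_\eta=G_\eta\bigl(1-\rho_\sigma(S)\bigr)\cdot YG_\eta-G_\eta Z_\sigma\cdot YG_\eta .
\]
The spectral theorem gives $\|G_\eta(1-\rho_\sigma(S))\|\le\sigma^{-1/2}$. Lemma \ref{trace} and \eqref{Z} give
\[
\int_B\|YG_\eta\|_2^2\lesssim\sigma M,\qquad\int_B\|G_\eta Z_\sigma\|_2^2\lesssim\sigma^{-1}\A(F).
\]
Hence the first product satisfies $\int_B\|\cdot\|_2^2\lesssim M$. By the Cauchy--Schwarz inequality, the second satisfies $\int_B\|\cdot\|_1\lesssim\sqrt{M\A(F)}$. Finally, $\|G_\eta\|^2\le1/\eta$ gives $\int_B\|G_\eta Y_\eta G_\eta\|_2^2\lesssim M$.
\end{proof}

\section{The forward case}\label{S5}

We call a pair $u=(p,a)$, $u'=(p',a')$ \emph{forward} if $a=a'$ and $|p-p'|\le1$. Pairs in the same coarse cell are forward.

Forward pairs in adjacent cells need not be transversal, and Proposition \ref{transfer} treats them only at the cost of passing to a finer partition. However, that partition enters the estimate under a square root. This allows us to bound $\A(F)$ in terms of itself.

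\begin{prop}\label{forward}
Let $F$ be admissible, and let $\Sigma$ be the union of the boundaries of its cubes. Let $D$ be obtained from $V$ by keeping a fixed set of entries, all of them forward pairs for which the segment $[p,p']$ meets $\Sigma$. Then for every $\eta$,
\[
\int_B\N(G_\eta DG_\eta)\lesssim\delta^2\s(F)/h .
\]
Moreover, $\A(F)\lesssim\delta^2\s(F)/h$.
\end{prop}

\begin{proof}
There are finitely many admissible sets, so
\[
K=\max_F\frac{\A(F)}{\delta^2\s(F)}
\]
is finite. Write $\s=\s(F)$, and let $\ell$ be the side of $F$. For all $r>0$ we have
\begin{equation}\label{wall}
|\Sigma^r|\le Cr\s .
\end{equation}
For $r\ge\ell$ this follows from $\Sigma^r\subset F^r$, and for $r<\ell$ from $|\Sigma^r|\le C(r/\ell)|F|$.

Let $\theta_1$ be the smallest dyadic number that is at least $\delta/h$. Write $D=D_0+\sum_{\theta_1<\theta\le1}D_\theta$. Here $D_0$ contains the entries with $|p-p'|\le\theta_1$, and $D_\theta$ those with $\theta/2<|p-p'|\le\theta$.

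The rows of $D_0$ lie in $\Sigma^{\theta_1}$. Let $\Pi$ be the projection onto these indices. By \eqref{wall}, $\tau(\Pi)\le C\theta_1\s$, and by \eqref{V}, $[D_0]_1^2\le C\delta^2\tau(\Pi)$. Lemma \ref{trace} with $\sigma=1$ gives
\[
\int_B\|G_\eta D_0G_\eta\|_1\le\int_B\|G_\eta\Pi\|_2\,\|D_0G_\eta\|_2\lesssim\delta\,\tau(\Pi)\le C\delta^2\s/h .
\]

The rows and columns of $D_\theta$ lie in $\Sigma^\theta$. We may assume that $D_\theta\ne0$. Let $F_\theta$ be the union of the dyadic cubes of side $h\theta$ that contain a momentum of $\mathcal I$ lying in $\Sigma^\theta$. This set is admissible and is contained in $\Sigma^{2\theta}$. So \eqref{wall} gives $\s(F_\theta)\le C\s/h$.

For the entries of $D_\theta$ we have $|v_u-v_{u'}|\ge c\theta$ and $|v_u+v_{u'}|\ge1/2$. Thus Proposition \ref{transfer} applies to $D_\theta$ and $F_\theta$ with $\beta=1$. By \eqref{V} and \eqref{wall}, its constant satisfies $M\le C\theta^{-1}\delta^2\cdot\theta\s$. Since $\A(F_\theta)\le CK\delta^2\s/h$, summation over $\theta$ gives
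\begin{equation}\label{boot}
\int_B\N(G_\eta DG_\eta)\lesssim\delta^2\s\,\bigl(h^{-1}+\sqrt{K/h}\bigr).
\end{equation}

The matrix $D=S-S_F$ satisfies the hypothesis of the proposition. By \eqref{pert}, the right side of \eqref{boot} therefore also bounds $\A(F)$. Maximizing over $F$, we find $K\lesssim h^{-1}+\sqrt{K/h}$, and so $K\lesssim h^{-1}$. Both assertions follow.
\end{proof}

Let $F[\ell]$ be the union of all dyadic cubes of side $\ell$ that contain a momentum of $\mathcal I$. Then $\s(F[\ell])\le C/\ell$, and hence
\begin{equation}\label{full}
\A(F[h\theta])\lesssim\frac{\delta^2}{h^2\theta}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{S6}

Let $\kappa=\kappa_d$, and let $\eta$ be a dyadic number within a factor $2$ of $\delta^{\kappa-3\gamma}$. The main step is the following comparison of $H$ with $S$.

\begin{prop}\label{compare}
We have $\displaystyle\int_B\|\rho_\eta(H)-\rho_\eta(S)\|_2^2\lesssim\delta^{\kappa-2\gamma}$.
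\end{prop}

\begin{proof}
Write $H-S=D+W$, where $D$ contains the forward entries. Proposition \ref{forward} with $F=F[h]$ gives $\int_B\N(G_\eta DG_\eta)\lesssim\delta^2/h^2$.

For a pair that is not forward, put
\[
\dd(\xi)=|v_u+v_{u'}|\,|v_u-v_{u'}| .
\]
The larger factor lies between $c$ and $4.02$. Each of $v_u\pm v_{u'}$ is an affine function of $\xi$ with a scalar linear part. This part is nonzero, except for the minus sign with $a=a'$, and in that case $|v_u-v_{u'}|\ge1/k_a$. Consequently the set $\{\xi\in B:\dd\le2\theta\}$ is covered by two balls of radius $C\theta$.

Choose a smooth function $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\theta_0$ be a dyadic number within a factor $2$ of $\delta^{2/3}$. We decompose
\[
W=W_0+\sum_{\theta_0<\theta\le1}W_\theta
\]
by multiplying the entries by $\psi(\dd/\theta_0)$ for $W_0$, by $\psi(\dd/\theta)-\psi(2\dd/\theta)$ for $\theta<1$, and by $1-\psi(2\dd)$ for $\theta=1$.

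We apply Proposition \ref{transfer} to $W_\theta$, with $\beta=\theta$ and $F=F[h\theta]$. Take $w^J_{uu'}=Cn_{uu'}$ if the entry does not vanish identically on $J$, and $w^J_{uu'}=0$ otherwise. At a point where the entry is nonzero we have $\min_\pm|v_u\pm v_{u'}|\ge\theta/9$. Since $b\le1/(50d)$, this minimum is at least $\theta/20$ on all of $J$. So \eqref{sep} holds.

Each pair occurs for at most $C$ cubes $J$, and therefore $M\le C\delta^2\theta^{d-3}$. By \eqref{full},
\begin{equation}\label{back}
\int_B\N(G_\eta W_\theta G_\eta)\lesssim\delta^2\theta^{d-3}+h^{-1}\delta^2\theta^{(d-4)/2}.
\end{equation}
For $\theta_0\le\theta\le1$ the right side is at most $C\delta^\kappa/h$.

It remains to treat $W_0$. We have $[W_0]_{\theta_0}^2\le C\delta^2\theta_0^d$, so Lemma \ref{trace} gives
\begin{equation}\label{last}
\int_B\|G_\eta W_0G_\eta\|_2^2\lesssim\eta^{-1}\delta^2\theta_0^{d-1}\le C\eta^{-1}\delta^{2(d+2)/3}\le C\delta^\kappa .
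\end{equation}
Adding these estimates and applying \eqref{pert} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first count the eigenvalues of $S$ near zero. Fix $a$, and consider the coarse cells $Q$ with this value of $a$ that lie within distance $b/2$ of the point $(k_a,0,\dots,0)$. Their total dimension is at least $cL^d$.

On the face $\xi_1=b$ of $B$ we have $H_Q\le-c$, and on the face $\xi_1=-b$ we have $H_Q\ge c$. The ordered eigenvalues of $H_Q$ are Lipschitz in $\xi$ with constant $C$. On every segment joining the two faces in direction $\xi_1$, each of them therefore lies in $[-\eta,\eta]$ for a length at least $c\eta$. With $P=1_{\{|S|\le\eta\}}$, this gives
\[
\int_B\tau(P)\ge c\eta .
\]

Let $P'=1_{\{|H|\ge3\eta\}}$. If $|x|\ge3\eta$ and $|y|\le\eta$, then $|\rho_\eta(x)-\rho_\eta(y)|\ge1/3$. Taking matrix elements between eigenvectors of $H$ and of $S$, we get $\|P'P\|_2\le3\|\rho_\eta(H)-\rho_\eta(S)\|_2$. Hence
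\[
\tau(P)\le\tau(1-P')+9\|\rho_\eta(H)-\rho_\eta(S)\|_2^2 .
\]
By Proposition \ref{compare}, the integral of the last term is $o(\eta)$ as $\delta\to0$, uniformly in $L$ and in the medium. So for small $\delta$,
\begin{equation}\label{dos}
\int_B\tau\bigl(1_{\{|H|<3\eta\}}\bigr)\,d\xi\ge c\eta
\end{equation}
for all sufficiently large cubes of the sequence. Proposition \ref{loc} now shows that
\[
\operatorname{dist}(1,\sigma_{\rm ess}(\M))\le C_1\eta\le\delta^{\kappa-4\gamma}.
\]
Since $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matched}]
Here $V_{uu'}$ is a scalar Fourier coefficient times $T_u^*T_{u'}$. The range of $\pi_{a'}(-v)$ is a negative eigenspace of $A(v)$, so $\pi_a(v)\pi_{a'}(-v)=0$. Also $\pi_a(v)\pi_{a'}(v)=0$ for $a\ne a'$. Hence $|T_u^*T_{u'}|\le C\dd$ for pairs that are not forward.

We may therefore take $w^J_{uu'}=C\theta n_{uu'}$ in the proof of Proposition \ref{compare}. The right side of \eqref{back} becomes $\delta^2\theta^{d-1}+h^{-1}\delta^2\theta^{(d-2)/2}$. The bound in \eqref{last} becomes $\eta^{-1}\delta^2\theta_0^{d+1}\le C\delta^4/\eta$. For $d\ge2$ the whole argument then goes through with $\kappa=2$.
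\end{proof}

\section{Examples and further discussions}\label{S7}

The first two examples prove Corollary \ref{cor}: apply Theorem \ref{main} at the midpoint of the gap.

\begin{example}
Choose units in which the background permittivity and permeability equal $1$. Maxwell's equations at frequency $\omega$ read $\D f=\omega mf$, where
\[
\D=\begin{pmatrix}0&i\operatorname{curl}\\-i\operatorname{curl}&0\end{pmatrix},\qquad m=\begin{pmatrix}\epsilon(x)&0\\0&\mu(x)\end{pmatrix}.
\]
The eigenvalues of the symbol are $|p|$, $0$ and $-|p|$, each of multiplicity two. So $\D$ is isotropic. Off-diagonal blocks in $m$, which describe bianisotropic media, are also allowed.
\end{example}

\begin{example}
Consider an elastic medium with density $\varrho(x)$ and stiffness tensor $\mathsf C(x)$. Let the background have density $1$ and a positive isotropic stiffness $\mathsf C_0$ with Lam\'e constants $\lambda_0,\mu_0$. Put $\mathsf a(p)w=\mathsf C_0^{1/2}\operatorname{sym}(p\otimes w)$. In terms of velocity and normalized stress,
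\[
A(p)=\begin{pmatrix}0&\mathsf a(p)^*\\\mathsf a(p)&0\end{pmatrix},\qquad m=\begin{pmatrix}\varrho&0\\0&\mathsf C_0^{1/2}\mathsf C^{-1}\mathsf C_0^{1/2}\end{pmatrix}.
\]
Since $\mathsf a(p)^*\mathsf a(p)=\mu_0|p|^2+(\lambda_0+\mu_0)\,p\otimes p$, the system is isotropic, with the shear and pressure speeds as its $c_a$. Conversion between the two kinds of waves corresponds to the pairs with $a\ne a'$ in Proposition \ref{compare}.
\end{example}

\begin{example}
Acoustics corresponds to $A(p)=\begin{pmatrix}0&p^T\\p&0\end{pmatrix}$. For $d=2$ this includes both polarizations of a planar photonic structure, whose gaps therefore have relative width at most $\delta^{4/3-o(1)}$. If the impedance of the medium is constant, then $m$ is scalar, and Theorem \ref{matched} gives $\delta^{2-o(1)}$.
\end{example}

Some hypothesis on the background is needed. The system with $A(p)=\operatorname{diag}(p_1,-p_1)$ is one-dimensional, and an off-diagonal grating $\delta\cos2x_1$ opens a gap of order $\delta$ at $\omega=1$.

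We end with the question left open in dimension three. The exponent $5/3$ arises from the second term of \eqref{back} and from \eqref{last}, both at the angle $\theta=\delta^{2/3}$. Heuristically, this is the angle below which forward scattering can flatten the energy sphere, so that one grating reflects a whole cap of directions. Estimate \eqref{dos} does not tell whether this can be arranged in all directions at once, as a complete gap would require. An answer would decide whether the optimal exponent for photonic crystals is $5/3$, or is larger, as the value $2$ predicted in \cite{Ma} would suggest.

\appendix
\section{A perturbation lemma}

\begin{lem}
Let $S,D$ be Hermitian matrices, $G=(S^2+\eta^2)^{-1/4}$ and $K=GDG$. Then
\[
\|\rho_\eta(S+D)-\rho_\eta(S)\|_2^2\le C\N(K).
\]
\end{lem}

\begin{proof}
Write $K=K'+K''$, where $K'$ is the part of $K$ with eigenvalues in $[-\frac12,\frac12]$. Let $r=L^{-d}\operatorname{rank}K''$. Let $R$ be obtained from $K$ by truncating its eigenvalues at $\pm\frac12$. For any decomposition $K=K_1+K_2$,
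\[
\|R\|_2^2\le\tau(RK)\le\tfrac12\|K_1\|_1+\|R\|_2\|K_2\|_2 .
\]
It follows that $\|K'\|_2^2+r/4=\|R\|_2^2\le\N(K)$.

Put $D'=G^{-1}K'G^{-1}$. We have $\eta+iS=G^{-1}UG^{-1}$ with $U$ unitary, and so
\[
\rho_\eta(S+D')-\rho_\eta(S)=\eta\,G\bigl((U+iK')^{-1}-U^{-1}\bigr)G .
\]
Since $\|K'\|\le\frac12$ and $\eta\|G\|^2\le1$, this matrix has Hilbert--Schmidt norm at most $2\|K'\|_2$. The remaining difference $\rho_\eta(S+D)-\rho_\eta(S+D')$ has operator norm at most $2$ and rank at most that of $K''$. Its Hilbert--Schmidt norm is thus at most $2\sqrt r$.
\end{proof}

\end{document}
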